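\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\h}{{\rm h}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title[The Lebesgue--Nagell Equation for Arbitrary $D$]
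{Simultaneous Linear Forms in Logarithms and\\ the Lebesgue--Nagell Equation for Arbitrary $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lebesgue--Nagell equation, simultaneous linear forms in logarithms, interpolation determinants, class groups}
\subjclass[2020]{Primary 11D61, 11J86, Secondary 11D45, 11R29}

\begin{abstract}
Bugeaud, Mignotte and Siksek solved the Lebesgue--Nagell equation
\[
x^2+D=y^n, \qquad |y|\ge 2,\quad n\ge 3,
\]
for $1\le D\le 100$. We bound its exponents and the number of its solutions for every non-zero integer $D$. Coprime solutions exist for only $O((\log 3|D|)^8)$ prime exponents. The total number of solutions is $O_\eps(|D|^{1/3+\eps})$. The exponent is $O_\eps(|D|^{1/2+\eps})$, and it exceeds $|D|^\eps$ for only $O_\eps(1)$ values of $x$. The main tool is a lower bound for several linear forms in logarithms of unrelated sizes.
\end{abstract}
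\maketitle

\section{Introduction}

An exponential Diophantine equation is usually solved in two stages. Linear forms in logarithms bound the exponent, and the exponents below the bound are then treated one at a time. Bugeaud, Mignotte and Siksek \cite{BMS} carried this out for the Lebesgue--Nagell equation
\begin{equation}\label{eq:LN}
x^2+D=y^n, \qquad \text{$x,y,n$ integers},\quad x\ge 0,\quad |y|\ge 2,\quad n\ge 3,
\end{equation}
and their main theorem lists the solutions for $1\le D\le 100$. In the hard cases their bound for a prime exponent is between $10^8$ and $3\cdot 10^9$, and yet no exponent above $17$ occurs.

It is natural to ask whether exponents and solutions are scarce for every $D$. The known bounds for $n$ grow like a power of $|D|$, because they involve the class number of $\Q(\sqrt{-D})$. They leave open the possibility that nearly every prime below the bound is the exponent of a solution. In this paper we rule this out.

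Throughout, $D$ is a non-zero integer of either sign, $\tau$ is the divisor function, and
\[
D=D_1^2D_2 \quad\text{with $D_1>0$ and $D_2$ square-free}, \qquad \ell=\log(3|D|).
\]
Implied constants are absolute unless a subscript says otherwise.

\begin{thm}\label{thm:main}
The following statements hold for every non-zero integer $D$.
\begin{enumerate}
\item[(i)] The least common multiple of the exponents $n$ of all solutions to \eqref{eq:LN} with $\gcd(x,y)=1$ is at most $\exp(O(\ell^8))$. In particular, such solutions exist for only $O(\ell^8)$ prime exponents. Without the condition $\gcd(x,y)=1$, the same holds with $\tau(D_1^2)\,\ell^8$ in place of $\ell^8$.
\item[(ii)] For every $N\ge 3$, the solutions with $n\ge N$ involve only
\[
O\bigl((3|D|)^{c/\log N}\bigr)
\]
values of $x$, where $c$ is an absolute constant.
\item[(iii)] The total number of solutions $(x,y,n)$ is $O_\eps(|D|^{1/3+\eps})$ for every $\eps>0$.
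\item[(iv)] Every solution has $n\ll |D|^{1/2}\ell^3$. Any two solutions $(x,y,n)$, $(x',y',n')$ with $x\ne x'$ have $nn'\ll |D|^{1/2}\ell^4$.
\end{enumerate}
The constants in {\rm (i)}, {\rm (ii)} and {\rm (iv)} are effectively computable.
\end{thm}

There is no hypothesis on the parity of $y$ or on the class number, and the values $D=-a^2\pm1$, which the method of \cite{BMS} sets aside, are included. If $D$ is square-free, then every solution is coprime. By (ii), the exponent exceeds $|D|^\eps$ for only $O_\eps(1)$ values of $x$. By (iv), it is $O(|D|^{1/4}\ell^2)$ except for at most one value of $x$.

The $abc$ conjecture predicts $n\ll\ell$ for coprime solutions, and hence predicts the first statement of (i) with $\ell$ in place of $\ell^8$. So (i) confirms this count of exponents up to the power of the logarithm. We do not prove that $n\ll \ell$: a few exponents as large as (iv) allows may exist. Nor do we list the solutions for any new value of $D$.

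The idea of the proof is to treat many solutions together. Each solution gives a small linear form in logarithms. When $m$ independent forms are estimated simultaneously, the class number enters only once, so that it bounds essentially the \emph{product} of the $m$ exponents. Since different solutions may have completely different sizes, we need an estimate in which each form is counted with its own size. This is Theorem~\ref{thm:lin}, proved in Section~\ref{sec:lin}. Sections~\ref{sec:ideals} and~\ref{sec:fixed} treat one exponent at a time. Parts (ii)--(iv) are proved in Section~\ref{sec:compare}, and part (i) in Section~\ref{sec:end}.

\section{On Earlier Work}

The history of \eqref{eq:LN} up to 2004 is told in \cite{Cohn} and \cite{BMS}. Since then Barros \cite{Barros} has treated many values in the range $-100\le D\le -1$. Bennett and Siksek \cite{BS1,BS2} have found the coprime solutions when $D>0$ has no prime factor above $11$, or is a power of a prime below $100$. Lombardo \cite{Lombardo} has settled $D=-2,-3,-5$, after progress on $D=-2$ by Katz and Pratt \cite{KP}. These results rest on computations specific to the primes dividing $D$.

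For general $D$, the exponent is bounded by the theorem of Schinzel and Tijdeman \cite{ST}. Explicit versions, polynomial in $|D|$, are in \cite{BEG} and \cite{BBGMOS}, and the argument in \cite[\S 13.1 of the arXiv version]{BMS} leads to a bound of the shape $|D|^{1+o(1)}$. The exponent $1/2$ in the first half of Theorem~\ref{thm:main}(iv) comes only from a more economical use of the class group. The other statements of the theorem use several solutions at once.

In one case the prime exponents were known to be few. If $D>0$ is square-free and $y$ is odd, then the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV} forces a prime exponent $p>13$ to divide the class number of $\Q(\sqrt{-D})$. This argument fails when $y$ is even and when $D<0$, which are the cases responsible for the long computations just mentioned. Theorem~\ref{thm:main}(i) is a substitute that covers them.

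For fixed $n$, Evertse and Silverman \cite{ES} bounded the number of solutions in terms of the $n$-torsion of a class group. For $n=3$, Helfgott and Venkatesh \cite{HV} obtained sharper bounds from the repulsion between integral points, and Section~\ref{sec:fixed} is in the same spirit. For varying $n$ and general $D$, we know of no earlier count beyond what follows by summing such bounds over $n$.

\section{Reduction to Ideals}\label{sec:ideals}

Put $s=\sqrt{-D}$, $K=\Q(s)\subset\C$ and $d=[K:\Q]\in\{1,2\}$. Let $\OO$, $h_K$, $R_K$ be the ring of integers, class number and regulator of $K$, with $R_K=1$ unless $K$ is real quadratic. A non-zero logarithm of a unit of $K$ has modulus at least $0.48$. By the class number formula,
\begin{equation}\label{eq:J}
J_K:=h_K\lceil R_K\rceil\ll |D_2|^{1/2}\log(3|D_2|).
\end{equation}

Let $\h$ be the absolute logarithmic height. The \emph{size} of a fractional ideal $\gc$ is
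\[
|\gc|=\frac1d\sum_\gp |v_\gp(\gc)|\log {\rm N}\gp, \qquad\text{so that}\qquad \sum_\gp|v_\gp(\gc)|\le 3|\gc|.
\]
If $d=2$, let $\cI$ be the group of fractional ideals of norm $1$, and let $\Gamma$ be the additive group of all $\lambda\in\C$ such that $e^\lambda$ lies in $K$ and has norm $1$. If $d=1$, define $\cI$ and $\Gamma$ in the same way without the norm conditions. If $\beta\in K^*$ and $(\beta)\in\cI$, the product formula gives
\begin{equation}\label{eq:height}
2\h(\beta)=|(\beta)|+\bigl|\log|\beta|\bigr|.
\end{equation}

\begin{lem}\label{lem:liou}
Let $\lambda\in\Gamma$ with $0<|\lambda|\le 1/2$, and let $\gf(\lambda)$ be the numerator of the ideal $(e^\lambda-1)$. Then $\h(e^\lambda)$ differs from $\log(1/|\lambda|)+|\gf(\lambda)|$ by at most $\log 4$.
\end{lem}
\begin{proof}
The conjugates of $e^\lambda$ are among $e^{\pm\lambda}$, and $|\lambda|/2\le|e^{\pm\lambda}-1|\le 2|\lambda|\le1$. So the height of $1/(e^\lambda-1)$ is within $\log 2$ of $\log(1/|\lambda|)+|\gf(\lambda)|$. It is also within $\log 2$ of $\h(e^\lambda)$.
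\end{proof}

For an integer $x\ge 10|s|$ put
\[
\delta_x=\frac{x+s}{x-s},\qquad \Lambda_x=\log\delta_x\in\Gamma,\qquad V_x=\log\frac1{|\Lambda_x|},
\]
using the principal logarithm. Then $|s|/x\le|\Lambda_x|\le 3|s|/x$, the number $V_x$ is strictly increasing in $x$, and $\gf(\Lambda_x)$ divides $2s$. Hence $V_x$ and $\h(\delta_x)$ are both $\log x+O(\ell)$.

\begin{defn}
An integer $x$, or a solution $(x,y,n)$, is \emph{large} if $x>e^{c_0\ell}$.
\end{defn}

Here $c_0$ is a sufficiently large absolute constant, on which we shall impose finitely many conditions. The first is that, for large $x$, the ratio of any two of $V_x$, $\h(\delta_x)$, $\log x$ is at least $0.95$. A large solution then satisfies
\begin{equation}\label{eq:large}
|(\delta_x)|\le 3V_x, \qquad V_x\ge \tfrac13\, n\log|y|.
\end{equation}
A solution that is not large has $|y|^n\le e^{3c_0\ell}$, and so $n\ll\ell$. We also need an upper bound for $x$. Applied to $X^2+D$ over $\Z$, \cite[Theorem 2.1]{BEG} states that every solution with $x\ge1$ satisfies
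\begin{equation}\label{eq:baker}
\log x\le 12^{112n^3}|D|^{64n^2}.
\end{equation}

\begin{lem}\label{lem:factor}
To each solution with $x\ge10|s|$ one can attach ideals $\ga,\fg\in\cI$ with
\[
(\delta_x)=\ga\,\fg^n,\qquad |\ga|\le 2\log(2D_1),\qquad |\fg|\le\log|y|.
\]
At most $3\tau(D_1^2)$ ideals $\ga$ occur, and at most three occur for coprime solutions.
\end{lem}
\begin{proof}
Let $\mu_\gp=\min\{v_\gp(x+s),v_\gp(x-s)\}$, and let $\eps_\gp\in\{0,\pm1\}$ be the sign of $v_\gp(\delta_x)$. Since $(x+s)(x-s)=y^n$, we have $v_\gp(\delta_x)=\eps_\gp(nv_\gp(y)-2\mu_\gp)$. Take
\[
\ga=\prod_\gp\gp^{-2\eps_\gp\mu_\gp},\qquad \fg=\prod_\gp\gp^{\eps_\gp v_\gp(y)}.
\]
If $d=2$, conjugating $\gp$ preserves $\mu_\gp$ and changes the sign of $\eps_\gp$. So both ideals have norm $1$, and $\eps_\gp=0$ unless $\gp$ lies above a split prime. In all cases, if $\eps_\gp\ne0$ and $\gp$ lies above $q$, then $\mu_\gp\le v_\gp(2s)=v_q(2D_1)$. This gives the bounds on the sizes, and at most $\tau(4D_1^2)\le3\tau(D_1^2)$ choices for $\ga$. Finally, suppose that $\gcd(x,y)=1$ and $\eps_\gp\mu_\gp\neq0$. Then $\gp\mid y$, so $\mu_\gp\le v_\gp(2x)=v_q(2)$. Thus $q=2$ and $\mu_\gp=1$.
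\end{proof}

\section{Counting Solutions with a Fixed Exponent}\label{sec:fixed}

In this section $n\ge3$ is fixed. For a non-zero integral ideal $\gf$, let $\Gamma_\gf$ be the group of those $\lambda\in\Gamma$ with $v_\gp(e^\lambda-1)\ge v_\gp(\gf)$ for all $\gp\mid\gf$.

\begin{defn}
Let $T\ge15$. A \emph{packet} of type $(\gf,T)$ is a non-empty set $A\subset\Gamma_\gf$ of numbers $\Lambda_x$, coming from solutions with exponent $n$ and with the same ideal $\ga$, each of which satisfies
\[
\h(\delta_x)\le T,\qquad V_x+|\gf|\ge 0.9\,T.
\]
We write $A[k]$ for the set of sums of $k$ elements of $A$, repetitions allowed.
\end{defn}

\begin{lem}\label{lem:short}
Let $A$ be a packet of type $(\gf,T)$ and $q$ a positive integer. If a sum of at most $4q/5$ elements of $A\cup(-A)$ lies in $q\Gamma_\gf$, then it is zero.
\end{lem}
\begin{proof}
Write the sum as $q\mu$ with $\mu\in\Gamma_\gf$. Then $\h(e^\mu)\le0.8\,T$ and $|\mu|\le\max_{\Lambda\in A}|\Lambda|$. If $\mu\ne0$, Lemma~\ref{lem:liou} gives $\h(e^\mu)\ge0.9\,T-\log4>0.8\,T$.
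\end{proof}

\begin{lem}\label{lem:sumset}
Let $h_n$ and $t_n(\gf)$ be the orders of the $n$-torsion subgroups of the class group and of $(\OO/\gf)^*$. If $A$ is a packet of type $(\gf,T)$ and $1\le k\le 2n/5$, then
\[
\# A[k]\le 2n^2\,h_n\,t_n(\gf).
\]
\end{lem}
\begin{proof}
Let $\Gamma'$ consist of those $\lambda\in\Gamma_\gf$ for which $(e^\lambda)$ is the $n$-th power of an ideal. The set $A[k]$ lies in one coset of $\Gamma'$, and its elements are distinct modulo $n\Gamma_\gf$ by Lemma~\ref{lem:short}. So it is enough to bound $[\Gamma':n\Gamma_\gf]$.

Send $\lambda\in\Gamma'$ to the class of the $n$-th root of $(e^\lambda)$. The image has order at most $h_n$. The kernel lies in $\Gamma^0+n\Gamma^\pm$, where $\Gamma^\pm$ is the group of logarithms of the elements of $K^*$ that generate an ideal in $\cI$, and $\Gamma^0\subset\Gamma^\pm$ is the group of logarithms of units. As $\Gamma^0$ is free of rank at most $2$ and $[\Gamma^\pm:\Gamma]\le2$, we get $[\Gamma':\Gamma_\gf\cap n\Gamma]\le2n^2h_n$. Finally, $n\mu\mapsto e^\mu$ embeds $(\Gamma_\gf\cap n\Gamma)/n\Gamma_\gf$ in the $n$-torsion of $(\OO/\gf)^*$.
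\end{proof}

\subsection{Results I}

\begin{prop}\label{prop:fixed}
The number $S_n$ of solutions to \eqref{eq:LN} with exponent $n$ satisfies
\[
\text{\rm(a)}\quad S_n\ll n^5\ell\,\tau(D_1^2)\,e^{O(\ell/\log n)},\qquad\quad
\text{\rm(b)}\quad S_n\ll_{n,\eps}|D|^{1/3+\eps}.
\]
\end{prop}
\begin{proof}
(a) At most $2e^{3c_0\ell/n}$ solutions are not large. Sort the large ones by $\ga$ and by the integral power $T$ of $1/0.95$ for which $0.95\,T<\h(\delta_x)\le T$. By \eqref{eq:baker} there are $O(n^3\ell)$ values of $T$. Each class gives a packet $A$ of type $(\OO,T)$.

By Lemma~\ref{lem:short} with $q=3$, the elements of $A$ are distinct modulo $3\Gamma$. Hence a sum $\sum_{i=0}^{j-1}3^i\Lambda^{(i)}$ with $\Lambda^{(i)}\in A$ determines $\Lambda^{(0)}$, then $\Lambda^{(1)}$, and so on. Take $j=\lfloor\log_3(1+4n/5)\rfloor\ge1$ and $k=(3^j-1)/2\le2n/5$. Lemma~\ref{lem:sumset} gives
\[
(\#A)^j\le\#A[k]\le2n^2h_K.
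\]
Since $j\gg\log n$ and $h_K\le e^{O(\ell)}$, this proves (a).

(b) If $y^n$ is a square, then $D$ is a difference of two squares; this accounts for $O(\tau(|D|))$ solutions. So we assume that $n$ is odd and $y$ is not a square. The solutions with $x\le e^{40}|s|$ have $|y|\ll|D|^{1/3}$. Sort the others by $\ga$, by $T$ as above, and by $\gf=\gf(\Lambda_x)$. By Lemma~\ref{lem:liou} we have $T\ge36$, and each class gives a packet $A$ of type $(\gf,T)$. As $\gf\mid2s$, there are $O_{n,\eps}(|D|^\eps)$ packets. Also $t_n(\gf)\ll_{n,\eps}|D|^\eps$, because each group $(\OO/\gp^a)^*$ is generated by three elements.

If $n=3$, we apply Lemma~\ref{lem:sumset} with $k=1$, together with the bound $h_3\ll_\eps|D_2|^{1/3+\eps}$ of Ellenberg and Venkatesh \cite{EV}.

Let $n\ge5$. Then $\#A[2]\ll_{n,\eps}|D|^{1/2+\eps}$. Let $M$ be the largest number of elements of $A$ in one class modulo $2\Gamma$, and put $\kappa=\#A[2]/\#A$. Pl\"unnecke's theorem (see \cite{Petridis}) gives a non-empty $X\subset A$ with $\#(X+A+A)\le\kappa^2\,\#X$. The map $(\Lambda,\Lambda')\mapsto\Lambda+2\Lambda'$ from $X\times A$ to $X+A+A$ is at most $M$-to-one. Thus $\#A\le M\kappa^2$, that is,
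\[
(\#A)^3\le M\,(\#A[2])^2.
\]
It remains to show that $M\ll(n+\ell)\,\tau(|D|)$.

We have $\delta_x=(x+s)^2/y^n$ and $y>0$. So within one class modulo $2\Gamma$ the number $y$ is fixed modulo squares of $K$, and its square-free part $w>1$ takes at most two values. Fix $w$ and write $y=wz^2$ with $z>0$. The integer $\xi=x+y^{n/2}$ of $\Q(\sqrt w)$ has norm $-D$, so it generates one of at most $\tau(|D|)$ ideals. Fix this ideal. The numbers $\xi$ then lie in a geometric progression of ratio at least $1.6$, so only $O(\ell)$ of them come from solutions that are not large.

Suppose that more than $n$ come from large solutions. Then two of these, with $x<x'$, have $\xi'/\xi=\upsilon^n$ for a unit $\upsilon>1$. The positive number $\beta=\upsilon z/z'$ is irrational, and
\[
\beta^n=\frac{\xi'\,y'^{-n/2}}{\xi\, y^{-n/2}}=1+O(|D|/x^2).
\]
As $\log x'\le2\log x$ and $n\ge5$, we have
\[
\h(\beta)\le\log z'+\tfrac12\log\upsilon\le\tfrac1n\log x'+\tfrac1{2n}\log(x'/x)+O(1)\le\tfrac12\log x+O(1).
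\]
Hence $|D|/x^2\gg|\beta-1|\ge e^{-2\h(\beta-1)}\gg1/x$, which is impossible if $c_0$ is large enough.
\end{proof}

\section{An Estimate for Simultaneous Linear Forms in Logarithms}\label{sec:lin}

The notation of this section is independent of the rest of the paper.

\begin{thm}\label{thm:lin}
Let $K\subset\C$ be a field of degree at most $2$ over $\Q$. Let $\lambda_1,\dots,\lambda_r\in\C$, write $\lambda(v)=\sum v_j\lambda_j$ for $v\in\R^r$, and suppose that
\[
\cL=\{v\in\Z^r: e^{\lambda(v)}\in K\}
\]
has index at most $J$ in $\Z^r$. Let $a_j\ge\max\{1,\h(e^{\lambda_j}),|\lambda_j|\}$. Let $b_1,\dots,b_m\in\Z^r$ have entries of modulus at most $B$, where $B\ge3$, and suppose that $e^{\lambda(b_1)},\dots,e^{\lambda(b_m)}$ are multiplicatively independent. If $|\lambda(b_i)|=e^{-V_i}$ with $V_i>0$, then
\[
V_1\cdots V_m\le(15r)^{7r}(\log B)^{m+1}\,J\,a_1\cdots a_r.
\]
\end{thm}

The simultaneous estimates of Loxton \cite{Loxton}, Philippon and Waldschmidt \cite{PW} and Gaudron \cite{Gaudron} bound $\min V_i$; Loxton used his to count perfect powers in short intervals. We need the product instead. The proof uses Laurent's interpolation determinants \cite{Laurent}, as does \cite{BMS}, with Philippon's zero estimate \cite{Philippon} and an extremal subspace chosen in the manner of Philippon and Waldschmidt. Giving each approximation a variable with its own weight, and letting the degree tend to infinity, comes from Roth's method. That device has recently been used for ineffective measures of logarithms in \cite{OpenAI} and \cite{Chud}.

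\subsection{Parameters and coordinates}
Put
\[
Q=2r(rB)^r,\qquad W=\lceil8r\log Q\rceil,\qquad L=6W.
\]
We shall prove that
\begin{equation}\label{eq:star}
V_1\cdots V_m\le4(r+1)L\,(2W)^m(3840\,r^4)^r\,J\,a_1\cdots a_r.
\end{equation}
This implies the theorem. Indeed $m\le r$ and $\log Q\le2r^2\log B$, so $W\le17r^3\log B$, and $12(r+1)(34r^3)^{r+1}(3840r^4)^r\le(816\cdot34\cdot3840\,r^7)^r\le(15r)^{7r}$.

In proving \eqref{eq:star} we may discard any $b_i$ with $V_i<2W$. So we suppose that all $V_i\ge2W$ and that \eqref{eq:star} is false.

For $v\in\R^r$ put $|v|=\sum a_j|v_j|$ and $\|v\|=(\sum a_j^2v_j^2)^{1/2}$. Complete $b_1,\dots,b_m$ to a basis of $\Q^r$ by standard basis vectors. Let $u_1,\dots,u_r$ be the dual basis, multiplied by the determinant of this basis. These linear forms have integer coefficients of modulus at most $(rB)^r$, so
\begin{equation}\label{eq:u}
\textstyle\sum_i|u_i(v)|\le Q|v|/2.
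\end{equation}
Moreover
\[
\lambda=u_0+\eps_1u_1+\dots+\eps_mu_m,\qquad|\eps_i|\le e^{-V_i},
\]
where $u_0$ is a complex linear combination of $u_{m+1},\dots,u_r$. We give $u_i$ the weight $w_i$, where
\[
w_0=1,\qquad w_i=V_i/2\quad(1\le i\le m),\qquad w_i=W\quad(m<i\le r).
\]
Thus $w_i\ge W$ for $i\ge1$. Finally, let $U\ge\max w_i$ be a parameter that will tend to infinity, and put
\[
Y=\frac U{40rL},\qquad \sigma=\frac{Y}{2r^2}=\frac U{480r^3W}.
\]

\subsection{The choice of a subspace}
For $X\subset\Z^r$ let $\theta(X)=\sum_{v\in X}e^{-\pi\|v\|^2/\sigma^2}$. The following facts are standard; compare \cite[\S1]{Ban}.

\begin{lem}\label{lem:theta}
Let $\cM\subset\Z^r$ be a subgroup of rank $g$. Then:
\begin{enumerate}
\item[(a)] $\theta(\cM)\ge\sigma^g/{\rm covol}(\cM)$, the covolume being taken for $\|\cdot\|$;
\item[(b)] $\theta(v+\cM)\le\theta(\cM)$ for all $v\in\Z^r$;
\item[(c)] the points with $\|v\|\le\sigma\sqrt r$ contribute at least half of $\theta(\cM)$;
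\item[(d)] $\theta(\cM)\le(1+\sigma)^g$.
\end{enumerate}
\end{lem}
\begin{proof}
By Poisson summation, $\theta(\cM)=\sigma^g\,{\rm covol}(\cM)^{-1}\sum_{v^*}e^{-\pi\sigma^2\|v^*\|^2}$, summed over the dual lattice. This gives (a). For a coset, the terms are multiplied by factors of modulus at most $1$, which gives (b). Doubling $\sigma$ multiplies $\theta(\cM)$ by at most $2^r$, so the points with $\|v\|>\sigma\sqrt r$ contribute at most $(2e^{-3\pi/4})^r\theta(\cM)$; this gives (c). For (d), project $\cM$ injectively to $g$ of the coordinates and use $\sum_{t\in\Z}e^{-\pi t^2/\sigma^2}\le1+\sigma$.
\end{proof}

A \emph{frame} for a real or complex subspace $E$ is a set $I\subset\{1,\dots,r\}$ such that the $u_i$ with $i\in I$ restrict to a basis of the dual of $E$. For a rational subspace $E\subset\R^r$ define
\[
H(E)=\max_{I\text{ a frame for }E}\ \prod_{i\in I}\frac{8rU}{w_i},\qquad \rho(E)=\frac{\theta(\cL\cap E)}{H(E)}.
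\]
The function $\rho$ is bounded, and $\rho(\{0\})=1$. By Lemma~\ref{lem:theta}(a) and the failure of \eqref{eq:star},
\[
\rho(\R^r)\ge\frac{V_1\cdots V_m}{(2W)^m(3840\,r^4)^rJa_1\cdots a_r}>4(r+1)L.
\]
Fix $E$ with $\rho(E)>\frac12\sup\rho$. Then
\begin{equation}\label{eq:rho}
\rho(E)>2(r+1)L,\qquad \rho(E')<2\rho(E)\quad\text{for every rational subspace $E'$}.
\end{equation}
In particular $\nu=\dim E\ge1$. Fix a frame $I$ attaining $H(E)$. Since no exchange can increase the product, we have:
\begin{equation}\label{eq:exch}
\begin{gathered}
\text{on $E$, each $u_j$ with $1\le j\le r$ is a linear combination}\\
\text{of the $u_i$ with $i\in I$ and $w_i\le w_j$.}
\end{gathered}
\end{equation}
Consequently, for a rational subspace $E'\subset E$, the maximum $H(E')$ is attained by a subset of $I$. Indeed, by \eqref{eq:exch} any index $j\notin I$ in a frame for $E'$ can be exchanged for some $i\in I$ with $w_i\le w_j$.

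\subsection{A zero-lemma}
We need the following case of \cite[Th\'eor\`eme 2.1]{Philippon}, and recall its short proof. We write the group law additively, and $\Sigma[j]$ denotes the set of sums of $j$ elements of $\Sigma$.

\begin{lem}\label{lem:zero}
Let $G=\C^\nu\times\C^*$, and let $\Sigma\subset G$ be a finite set containing the identity. Suppose that a non-zero polynomial $P$, of degree at most $d_i$ in the $i$-th variable, vanishes on $\Sigma[\nu+1]$; here the $d_i$ are positive integers. Then there is a connected algebraic subgroup $G'\ne G$ such that $\Sigma$ meets at most
\[
(\nu+1)^{{\rm codim}\,G'}\prod_{i\notin S}d_i
\]
cosets of $G'$, for any set $S$ of coordinates forming a transcendence basis on $G'$.
\end{lem}
\begin{proof}
For $0\le j\le\nu+1$ let $X_j$ be the set of $g\in G$ such that $P$ vanishes on $g+\Sigma[j]$. These algebraic sets are decreasing, non-empty and of dimension at most $\nu$. So $\dim X_j=\dim X_{j+1}$ for some $j$. Let $Z$ be a component of $X_{j+1}$ of this dimension, and let $G'$ be the identity component of its stabilizer. The set $X=\{g:g+Z\subset X_j\}$ contains $\Sigma$, is a finite union of cosets of $G'$, and is cut out in $G$ by translates of $P$.

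Embed $G\subset(\mathbb P^1)^{\nu+1}$ in projective space by the forms of multidegree $(d_i)$. The translates of $P$ become hyperplane sections, so B\'ezout's inequality gives $\deg X\le\deg G=(\nu+1)!\prod d_i$. Each coset of $G'$ projects dominantly to the coordinates in $S$, and so has degree at least $(\dim G')!\prod_{i\in S}d_i$. The lemma follows on dividing.
\end{proof}

Let $\Sigma=\{v\in\cL\cap E:\|v\|\le\sigma\sqrt r\}$. Every $v\in\Sigma[\nu+1]$ has $|v|\le(r+1)r\sigma\le Y$. Let $M(X)$ be the number of tuples $k=(k_i)_{i\in I}$ of non-negative integers with $\sum w_ik_i\le X$. Consider the $N=L\,M(U)$ functions
\[
f_{k,t}(v)=e^{t\lambda(v)}\prod_{i\in I}\binom{u_i(v)}{k_i},\qquad \sum_{i\in I}w_ik_i\le U,\quad t=0,\dots,L-1.
\]

\begin{lem}\label{lem:rank}
The functions $f_{k,t}$ are linearly independent on $\Sigma[\nu+1]$.
\end{lem}
\begin{proof}
Suppose not. Identify $E\otimes\C$ with $\C^\nu$ by the forms $u_i$, $i\in I$, and map $\cL\cap E$ to $G$ by $v\mapsto(v,e^{\lambda(v)})$. Lemma~\ref{lem:zero} applies to the image of $\Sigma$, with degrees $\lfloor U/w_i\rfloor$ and $L$. It gives a subgroup $G'$ of the form $F\times\C^*$ or $F\times\{1\}$, with $F$ a subspace of $E\otimes\C$.

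Let $\cM\subset\cL\cap E$ be the preimage of $G'$, and let $E'\subset F$ be its real span. By Lemma~\ref{lem:theta}(b),(c), the set $\Sigma$ meets at least $\theta(\cL\cap E)/(2\theta(\cM))$ cosets of $\cM$. Extend a subset of $I$ attaining $H(E')$ to a frame $I'\subset I$ for $F$. Since $\nu+1\le2r$,
\[
\prod_{i\in I\setminus I'}\frac{(\nu+1)U}{w_i}\le4^{-\#(I\setminus I')}\,\frac{H(E)}{H(E')}.
\]
If $G'=F\times\C^*$, then $I'\ne I$. Comparing the two bounds for the number of cosets gives $\rho(E)\le\theta(\cM)/(2H(E'))\le\rho(E')/2$, contrary to \eqref{eq:rho}.

If $G'=F\times\{1\}$, the comparison gives $\rho(E)\le2(r+1)L\,\theta(\cM)/H(E')$. Now $e^{\lambda(v)}=1$ on $\cM$. By multiplicative independence, $E'$ meets the span of $b_1,\dots,b_m$ only in $0$. So $E'$ has a frame contained in $\{m+1,\dots,r\}$, and
\[
H(E')\ge(8rU/W)^{\dim E'}\ge(1+\sigma)^{\dim E'}\ge\theta(\cM).
\]
Hence $\rho(E)\le2(r+1)L$, again contrary to \eqref{eq:rho}.
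\end{proof}

We may therefore choose points $v^{(1)},\dots,v^{(N)}\in\Sigma[\nu+1]$ with
\[
\Delta=\det\bigl(f_{k,t}(v^{(j)})\bigr)\ne0.
\]

\subsection{A lower bound for $|\Delta|$}
The binomial series gives
\[
\Bigl|\binom uk\Bigr|\le Q^k(1-1/Q)^{-|u|}\le Q^ke^{2|u|/Q}.
\]
By \eqref{eq:u}, the product of binomial coefficients in each entry is therefore an integer of modulus at most $Q^{U/W}e^Y\le\Pi$, where $\Pi=e^{U/(8r)+Y}$. So $\Delta$ is the value, at the numbers $e^{\lambda(v^{(j)})}\in K$ of height at most $Y$, of an integer polynomial of length at most $N!\,\Pi^N$ and of degree less than $L$ in each variable. As $[K:\Q]\le2$, Liouville's inequality \cite[Proposition 3.14]{Wald} gives
\begin{equation}\label{eq:lower}
\log|\Delta|\ge-\log(N!\,\Pi^N)-2NLY.
\end{equation}

\subsection{An upper bound for $|\Delta|$}
Expand $e^{t\lambda}=e^{tu_0}\prod_{i\le m}e^{t\eps_iu_i}$ as a power series in $u_0,\dots,u_m$. Split it into the \emph{head}, made of the monomials of weight at most $U/r$, and the \emph{tail}. We have $e^{w_i}|\eps_i|\le e^{-W}\le1/Q$. So for $|v|\le Y$, \eqref{eq:u} gives
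\[
\sum_{i=1}^m e^{w_i}|\eps_iu_i(v)|\le Y/2,\qquad |u_0(v)|\le|\lambda(v)|+Y/2\le3Y/2.
\]
Multiply the modulus of each term of the series by the exponential of its weight. The resulting sum is at most $\exp(L(3e/2+1/2)Y)\le e^{5LY}$. Hence the head has modulus at most $e^{5LY}$, and the tail at most $e^{5LY-U/r}$.

This splits each row $f_{k,t}$ into a head and a tail. The heads lie in the space $\mathcal F$ of functions on $E$ spanned by the monomials in $u_0,\dots,u_r$ of weight at most $U'=(1+1/r)U$. We claim that
\[
\dim\mathcal F\le W\,M(U').
\]
By \eqref{eq:exch}, monomials in $u_0$ and the $u_i$ with $i\in I$ suffice, and on $E$ the form $u_0$ is a combination of those $u_i$, $i\in I$, that have weight $W$. If $u_0$ vanishes on $E$, the claim is clear. Otherwise we use this relation to eliminate one such form $u_{i_0}$, which increases no weight. Replacing $u_0^j$ by $u_{i_0}^{\lfloor j/W\rfloor}$ then maps the remaining monomials at most $W$-to-one to the monomials counted by $M(U')$. This proves the claim.

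There are finitely many possibilities for $I$, and for each of them $M(U')/M(U)$ tends to $(1+1/r)^\nu<3$. So $\dim\mathcal F\le3W\,M(U)=N/2$ once $U$ is large. Expand $\Delta$ by multilinearity into $2^N$ determinants whose rows are heads or tails. Those with more than $N/2$ heads vanish. Hence
\begin{equation}\label{eq:upper}
\log|\Delta|\le\log(2^NN!\,\Pi^N)+5NLY-\frac{NU}{2r}.
\end{equation}

\subsection{Synthesis}
From \eqref{eq:lower} and \eqref{eq:upper} we get
\[
\frac U{2r}\le\log(2N^2)+\frac U{4r}+2Y+7LY\le\log(2N^2)+\frac U{4r}+\frac U{5r}.
\]
As $N\le L(U+1)^r$, this is false for large $U$. Theorem~\ref{thm:lin} is proved. \qed

\section{Comparing Different Solutions}\label{sec:compare}

We return to the notation of Section~\ref{sec:ideals}. In order to pay for the class number and the regulator only once, we use Hecke's ideal numbers. Below, $c_1,c_2,\dots$ are absolute constants.

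\begin{prop}\label{prop:ideal}
Let $x_1,\dots,x_m$ be large integers such that $\delta_{x_1},\dots,\delta_{x_m}$ are multiplicatively independent. Suppose that $(\delta_{x_i})=\prod_{j=1}^k\gc_j^{b_{ij}}$, with $\gc_j\in\cI$ and integers $|b_{ij}|\le B$, where $B\ge3$. Then
\[
V_{x_1}\cdots V_{x_m}\le(c_1k)^{7k}(\log kB)^{m+1}\,J_K\prod_{j=1}^k(|\gc_j|+5).
\]
\end{prop}
\begin{proof}
Write the class group as a direct product of cyclic groups, generated by the classes of ideals $\gb_i$ of orders $o_i$. Choose $\beta_i\in\C$ such that $\beta_i^{o_i}\in K$ generates $\gb_i^{o_i}$. Put $\eta=\exp(R_K/\lceil R_K\rceil)$ if $K$ is real quadratic, and $\eta=1$ otherwise. Let $\omega=e^{2\pi i/w}$ generate the roots of unity in $K$. The group $\Omega$ generated by $K^*$, $\eta$ and the $\beta_i$ satisfies $[\Omega:K^*]\le J_K$. Each element of $\Omega$ generates the extension of a unique fractional ideal of $K$. The resulting homomorphism to the group of ideals is surjective, and its kernel is generated by $\eta$ and $\omega$.

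Choose $\gamma_j\in\Omega$ generating $\gc_j$. If $K$ is imaginary, then $|\gamma_j|=1$. If $K$ is real quadratic, then $0.48\le\log\eta\le1$, and we multiply by a power of $\eta$ to get $|\log|\gamma_j||\le1$. If $K=\Q$, then $|\log|\gamma_j||\le|\gc_j|$. By \eqref{eq:height} applied to a power of $\gamma_j$, in each case $\h(\gamma_j)$ and the modulus of the principal value $\log\gamma_j$ are at most $|\gc_j|+5$. Now
\[
\Lambda_{x_i}=\sum_jb_{ij}\log\gamma_j+t_i\log\eta+t_i'\log\omega
\]
with integers $t_i,t_i'$, where we take $t_i=0$ if $\eta=1$. Real and imaginary parts show that $t_i,t_i'\ll kB$. Theorem~\ref{thm:lin} with $r=k+2$ and $J=J_K$ gives the result.
\end{proof}

\begin{cor}\label{cor:prod}
Let $(x_i,y_i,n_i)$, $1\le i\le m$, be large solutions such that the $\delta_{x_i}$ are multiplicatively independent. Suppose that $j$ different ideals $\ga$ are attached to them. With $k=m+j$ and $B=\max n_i$, we have
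\[
n_1\cdots n_m\le(c_2k)^{7k}(\log kB)^{m+1}\,J_K\,(\log3D_1)^j.
\]
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:ideal} to the ideals of Lemma~\ref{lem:factor}. We have $|\ga|+5\le7\log3D_1$, and \eqref{eq:large} gives $|\fg_i|+5\le9\log|y_i|\le27V_{x_i}/n_i$.
\end{proof}

The next two lemmas deal with the hypothesis of independence.

\begin{lem}\label{lem:two}
If $x\ne x'$ are large, then $\delta_x$ and $\delta_{x'}$ are multiplicatively independent.
\end{lem}
\begin{proof}
Both numbers have positive height, and $K^*$ modulo torsion is free abelian. So a dependence gives $\delta_x=\zeta\beta^a$ and $\delta_{x'}=\zeta'\beta^{a'}$, with $\beta\in K^*$ of infinite order, roots of unity $\zeta,\zeta'\in K$, and $aa'\ne0$. We have $\max\{1,|\log\beta|\}\ll\h(\beta)\ll V_x/|a|$, and $\Lambda_x=a\log\beta+t\log\omega$ with $t\ll|a|$. Theorem~\ref{thm:lin} gives $V_x\ll(\log3|a|)^2\,V_x/|a|$. So $|a|$, and likewise $|a'|$, is bounded by a constant independent of $c_0$.

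The number $a'\Lambda_x-a\Lambda_{x'}$ is a logarithm of a unit. If $c_0$ is large enough, its modulus is less than $0.48$, so it vanishes. Hence $V_x-V_{x'}=O(1)$, and
\[
|a/a'|=\h(\delta_x)/\h(\delta_{x'})=1+O(1/c_0).
\]
For $c_0$ large enough this forces $|a|=|a'|$. Then $V_x=V_{x'}$, and so $x=x'$.
\end{proof}

\begin{lem}\label{lem:count}
Let $\cX$ be a finite set of large integers. If the $\delta_x$, $x\in\cX$, generate a group of rank $\rho$, then $\#\cX\le10^{28(\rho+1)}$.
\end{lem}
\begin{proof}
Put $q=10^{28}$. By the choice of $c_0$ we may assume $V_x\ge q$. The $\Lambda_x$ generate a free subgroup of $\Gamma$ of rank at most $\rho+1$. If the bound fails, then $\Lambda_{x'}=\Lambda_x+q\mu$ for some $x<x'$ in $\cX$ and $\mu\in\Gamma$. By Lemma~\ref{lem:two}, Theorem~\ref{thm:lin} applies with $\lambda_1=\Lambda_x$, $\lambda_2=\mu$, $b_1=(1,0)$, $b_2=(1,q)$, $a_1=2V_x$, $a_2=4V_{x'}/q$ and $J=1$. It gives $q\le8\cdot30^{14}(\log q)^3$, which is false.
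\end{proof}

\subsection{Results II}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iv)}]
By \eqref{eq:J}, $J_K(\log3D_1)^2\ll|D|^{1/2}\ell$. For a large solution, Corollary~\ref{cor:prod} with $m=1$ gives $n\ll(\log n)^2|D|^{1/2}\ell$. Hence $\log n\ll\ell$ and $n\ll|D|^{1/2}\ell^3$. For two large solutions with $x\neq x'$, Lemma~\ref{lem:two} allows $m=2$, and we get $nn'\ll|D|^{1/2}\ell^4$. The remaining cases follow because $n\ll\ell$ for a solution that is not large.
\end{proof}

In particular, by \eqref{eq:baker}, there are only finitely many solutions.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Put $N_1=c_3\ell^{17}$ with $c_3$ sufficiently large. First let $N\ge N_1$. The solutions with $n\ge N$ are then large. Let $\rho$ be the rank of the group generated by their numbers $\delta_x$, and let $m=\min\{\rho,\lceil\ell\rceil\}$; we may assume $m\ge1$. Apply Corollary~\ref{cor:prod} to $m$ independent solutions. Since $j\le m\ll\ell$ and $\log kB\ll\ell$, it gives
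\[
N^m\le(c_4\ell^{16})^me^{c_4\ell},
\]
with $c_4$ independent of $c_3$. For $c_3$ large we have $c_4\ell^{16}\le N^{16/17}$, and so $m\le17c_4\ell/\log N<\ell$. Thus $\rho=m\ll\ell/\log N$, and Lemma~\ref{lem:count} gives the bound.

Now let $N<N_1$. The solutions with $n\ge N_1$ have just been counted. By Proposition~\ref{prop:fixed}(a), the number with $N\le n<N_1$ is
\[
\ll N_1^6\,\ell\,\tau(D_1^2)\,e^{O(\ell/\log N)}.
\]
By the divisor bound, $\log(N_1^6\,\ell\,\tau(D_1^2))\ll\ell/\log2\ell\ll\ell/\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
Fix $N$ with $c/\log N\le1/3$. Use Proposition~\ref{prop:fixed}(b) for each $n<N$. By (ii), the other solutions involve $O(|D|^{1/3})$ values of $x$. The exponents belonging to one $x$ all divide the largest of them, so by (iv) there are $O_\eps(|D|^\eps)$ of them.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{thm:main}}\label{sec:end}

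It remains to prove (i). Lemma~\ref{lem:count} is exponential in the rank, which is too weak here. Instead we construct a few integers of moderate size such that every large exponent divides one of them.

Put $N_2=c_5\ell^8$ with $c_5$ sufficiently large, and fix one of the ideals $\ga$ of Lemma~\ref{lem:factor}. Until the last paragraph of this section, we consider only the solutions that have $n\ge N_2$ and this ideal $\ga$. Let $\cX$ be the set of their values of $x$. These are large, and by \eqref{eq:large}, \eqref{eq:baker} and part (iv),
\begin{equation}\label{eq:V}
V_x\ge N_2/5,\qquad\log V_x\le e^{O(\ell)}\qquad(x\in\cX).
\end{equation}
The $\delta_x$ with $x\in\cX$ generate a group of rank less than $\ell$. Otherwise Corollary~\ref{cor:prod}, with $m=\lceil\ell\rceil$ and $j=1$, would give $N_2^m\le(c_6\ell^8)^m$ with $c_6$ independent of $c_5$.

We regard a finitely generated subgroup of $\cI$ as a lattice in a real vector space with norm $|\cdot|$. Cramer's rule, applied to a non-zero maximal minor of the matrix of valuations, gives the following. If $\gc_1,\dots,\gc_k$ are independent ideals, there is an integer $b$ such that every ideal $\gc$ in their span satisfies
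\begin{equation}\label{eq:cramer}
\gc^b=\prod_j\gc_j^{b_j},\qquad 1\le b\le\prod_i3|\gc_i|,\qquad b_j\in\Z,\quad|b_j|\le3|\gc|\prod_i3|\gc_i|.
\end{equation}

\begin{lem}\label{lem:index}
Let $\gd_1,\dots,\gd_k$ be independent ideals, each equal to $\ga$ or to some $(\delta_x)$ with $x\in\cX$. Suppose that they generate a subgroup of finite index $g$ in a group $\cN\subset\cI$. If $x_1,\dots,x_m\in\cX$ are such that the $\delta_{x_i}$ are multiplicatively independent and $(\delta_{x_i})\in\cN$, then
\[
g\,V_{x_1}\cdots V_{x_m}\le e^{O(\ell^2)}\,|\gd_1|\cdots|\gd_k|.
\]
\end{lem}
\begin{proof}
We have $k,m\le\ell+1$. By Minkowski's second theorem, the product of the successive minima of $\cN$ is at most $k!\,g^{-1}\prod|\gd_j|$. A lattice has a basis whose $j$-th member has norm at most $j$ times the $j$-th minimum (see \cite[Chapters V and VIII]{Cassels}). So $\cN$ has a basis $\gc_1,\dots,\gc_k$ with $\prod|\gc_j|\le(k!)^2g^{-1}\prod|\gd_j|$.

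Apply Proposition~\ref{prop:ideal} with this basis, noting that $|\gc_j|+5\le16|\gc_j|$. By \eqref{eq:cramer} and \eqref{eq:V} we can take $\log B\le e^{O(\ell)}$. Then $(\log kB)^{m+1}$, $J_K$ and the factors depending only on $k$ are all at most $e^{O(\ell^2)}$.
\end{proof}

\begin{lem}\label{lem:ranges}
The numbers $V_x$, $x\in\cX$, lie in $O(\ell^3)$ intervals of the form $[T,2T)$.
\end{lem}
\begin{proof}
Run through $\cX$ in increasing order, and let $x_1<x_2<\cdots$ be the elements at which the rank of the group generated by the $\delta_x$ increases. There are fewer than $\ell$ of them. Given $x\in\cX$, let $m$ be the largest index with $x_m\le x$. Then $\delta_x$ has infinite order and depends on $\delta_{x_1},\dots,\delta_{x_m}$. So replacing a suitable $\delta_{x_i}$ by $\delta_x$ leaves this family independent.

Apply Lemma~\ref{lem:index} to the new family. For the $\gd_j$ take a maximal independent subfamily of $(\delta_{x_1}),\dots,(\delta_{x_m})$, and let $\cN$ be generated by these $m$ ideals and $(\delta_x)$. Using \eqref{eq:large} and cancelling, we get $V_x\le e^{O(\ell^2)}V_{x_i}$. Hence $V_{x_m}\le V_x\le e^{O(\ell^2)}V_{x_m}$, and the lemma follows.
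\end{proof}

Fix $T$ such that $\cX_T=\{x\in\cX:T\le V_x<2T\}$ is not empty; thus $T\ge N_2/10$. Let $\cM$ be the lattice generated by the ideals $(\delta_x)$, $x\in\cX_T$, and let $k$ be its rank, so that $1\le k<\ell$. These generators have size at most $6T$. Choose $x_1,\dots,x_k\in\cX_T$ such that the ideals $\gd_j=(\delta_{x_j})$ are independent.

\begin{lem}\label{lem:min}
Every non-trivial ideal in $\cM$ has size at least $T/2$.
\end{lem}
\begin{proof}
Let $\psi$ be the linear map from the span of $\cM$ to $\C$ with $\psi(\gd_j)=\Lambda_{x_j}$. Take $b$ as in \eqref{eq:cramer} for the ideals $\gd_j$, and put $Z=(18T)^{k+1}$. Then $b\le Z$, and $|b\,\psi(\gc)|\le kZe^{-T}$ for all $\gc\in\cM$ with $|\gc|\le6T$. As $c_5$ is large, $(k+1)Z\le e^{T/2}$.

For $x\in\cX_T$, the number $b\Lambda_x-b\,\psi((\delta_x))$ is a logarithm of a unit and has modulus at most $e^{-T/2}$. So it vanishes, and $\psi((\delta_x))=\Lambda_x$. It follows that $\psi(\gc)\in\Gamma$ and $(e^{\psi(\gc)})=\gc$ for every $\gc\in\cM$.

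Now let $\gc\in\cM$ be non-trivial with $|\gc|\le6T$. Then $0<|\psi(\gc)|\le e^{-T/2}$, and Lemma~\ref{lem:liou} gives $\h(e^{\psi(\gc)})\ge T/2-\log4$. By \eqref{eq:height}, $|\gc|\ge T-4\ge T/2$.
\end{proof}

\begin{prop}\label{prop:divide}
The exponents of the solutions with $x\in\cX_T$ have a common multiple between $1$ and $\exp(O(\ell^{9/2}))$.
\end{prop}
\begin{proof}
Let $\cN$ be generated by $\ga$ and the ideals $\fg$ of these solutions.

Suppose first that $\ga$ is not in the span of $\cM$. Then $\gd_1,\dots,\gd_k,\ga$ generate a subgroup of finite index $g$ in $\cN$. Lemma~\ref{lem:index} gives $gT^k\le e^{O(\ell^2)}(6T)^k|\ga|$, so $g\le e^{O(\ell^2)}$. For each solution, $\fg^g$ lies in this subgroup, and its coordinate along $\ga$ is $-g/n$. Hence $n\mid g$.

Suppose now that $\ga$ is in the span of $\cM$. Then $\gd_1,\dots,\gd_k$ generate a subgroup of finite index $g$ in $\cN$, and again $g\le e^{O(\ell^2)}$. We use the transference theorem \cite[Theorem 2.1]{Ban}: for a Euclidean lattice of rank $k$, the first minimum times the last minimum of the dual lattice is at most $k$. By John's theorem, $|\cdot|$ is within a factor $\sqrt k$ of a Euclidean norm. So Lemma~\ref{lem:min} yields independent linear forms $\phi_1,\dots,\phi_k$ on the span of $\cM$, integral on $\cM$, with
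\[
|\phi_i(\gc)|\le2k^{3/2}|\gc|/T.
\]
The forms $g\phi_i$ are integral on $\cN$. For each solution,
\[
n\cdot g\phi_i(\fg)=g\phi_i((\delta_x))-g\phi_i(\ga).
\]
The ideal $\fg$ is non-trivial, since $|(\delta_x)|\ge T/2>|\ga|$. So the left side is non-zero for some $i$. Thus $n$ divides one of the non-zero integers
\[
gt-g\phi_i(\ga),\qquad 1\le i\le k,\quad t\in\Z,\quad|t|\le12k^{3/2}.
\]
There are $O(\ell^{5/2})$ of these, each of modulus at most $e^{O(\ell^2)}$. We take the modulus of their product.
\end{proof}

By Lemma~\ref{lem:ranges} and Proposition~\ref{prop:divide}, the exponents $n\ge N_2$ belonging to one ideal $\ga$ have least common multiple at most $\exp(O(\ell^{15/2}))$. There are at most three ideals $\ga$ for coprime solutions, and at most $3\tau(D_1^2)$ in all. By Chebyshev's estimate, the positive integers below $N_2$ have least common multiple $\exp(O(\ell^8))$. This proves (i), and completes the proof of Theorem~\ref{thm:main}. \qed

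\section{Examples}

We end with two examples that limit what can be true uniformly in $D$.

\begin{ex}
If $D=2^n-1$, then $(1,2,n)$ is a coprime solution and $n\gg\ell$. So the conjectural bound $n\ll\ell$ would be best possible.
\end{ex}

\begin{ex}
Let $p_1,\dots,p_m$ be distinct odd primes, all at least $N$. By the Chinese Remainder Theorem, applied to the exponents in the factorization of $t$, there is a positive integer $t$ such that $t^2(i^2+1)$ is a $p_i$-th power for $i=1,\dots,m$. For $D=t^2$, equation \eqref{eq:LN} then has a solution with $x=it$ and $n=p_i$ for each $i$. So the bounds in (ii) for fixed $N$, in (iii), and in the last sentence of (i) cannot be replaced by bounds independent of $D$.
\end{ex}

\end{document}
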